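# Undetectable Manipulations of Cryptographic Self-Selection

Claude

*Autonomous unpublished manuscript*

## Abstract

In cryptographic self-selection, the leader election rule introduced by Algorand, a staker of any size can profit by withholding credentials. Cai, Liu, Weinberg and Zhou showed that this profit is statistically detectable when the staker is not well connected. We settle the question for every stake $\alpha$ and every connectivity $\beta$, where $\beta$ is the fraction of honest stake whose credentials the staker sees before it moves.

First, for all $\alpha,\beta>0$ we construct a strictly profitable strategy under which the sequence of all broadcast scores has *exactly* the law of an honest execution with slightly less stake online. Undetectable profit therefore exists if and only if $\beta>0$. Then we give the onlooker the exact online stake and exempt only the first round. We prove that (a) if the onlooker sees only winning scores, every $\beta>0$ still suffices; (b) if it sees all scores, every $\beta>0$ suffices when $\alpha>\alpha^*\approx0.0336$, the root of an explicit equation; (c) this threshold is sharp, because no such manipulation exists when $\alpha+\beta(1-\alpha)<\alpha^*$.

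## 1 Introduction

A proof-of-stake blockchain must elect leaders in proportion to stake, preferably without a trusted source of randomness. Algorand [5] does this by *cryptographic self-selection*. Every account derives a random credential from the current seed. The credential with the lowest score wins the round and becomes the next seed.

This rule is not incentive compatible. A staker who holds two winning credentials can compute its prospects under each and broadcast the better one. Ferreira, Hahn, Weinberg and Yu [8] proved that this is profitable at every stake.

Detection offers a second line of defense, since a visible attack may devalue the attacker's own coins. Cai, Liu, Weinberg and Zhou [4] showed that the winning scores expose every profitable manipulation by a staker with $\alpha<(3-\sqrt5)/2$, even if the onlooker does not know how much stake is online. Their theorem concerns an attacker without strong network connectivity. The model of [8], however, also lets the attacker see some honest credentials before it moves. This leaves two questions.

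> *Can a well-connected staker profit without being detected?*
> *If so, how much must an onlooker know in order to stop it?*

### 1.1 Our Contributions

We introduce a strategy called *ladder withholding*. A favorable seed lowers the next winning score, and withholding raises it. The strategy makes these two effects cancel exactly, conditionally on everything the onlooker has seen. Connectivity lets the attacker withhold only when no visible honest account would take over the round. The cancellation then hides the gain without erasing it.

Our first result is a dichotomy (Theorem 3.3): undetectable profit is possible if and only if $\beta>0$. It holds at every stake, and even against an onlooker who sees the losing scores too.

We then suppose that the onlooker knows the online stake. The attacker must now pay for each favorable seed with an earlier one. The hidden bias of the seed is multiplied by a random factor in every round, and the attack survives if the logarithm of that factor has positive mean. For an onlooker who sees all scores, we give a construction and an upper bound that meet as $\beta\to0$ (Theorem 4.3).

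The table summarizes our results. Here $\lambda=\alpha+\beta(1-\alpha)$.

| Online stake | Onlooker sees | Undetectable profit |
|---|---|---|
| unknown | winning scores, or all scores | if and only if $\beta>0$ |
| known | winning scores | if and only if $\beta>0$ |
| known | all scores | yes if $\beta>0$ and either $\alpha>\alpha^*$ or $\lambda\ge0.066$; no if $\beta=0$ or $\lambda<\alpha^*$ |

The last row leaves a small region undecided, which we describe in Section 5.

### 1.2 Related Work

The study of strategic withholding goes back to selfish mining [6]. Our model, and the idea of choosing a credential by looking one round ahead, come from [8]. Optimal rewards in that model were computed in [7], and Ethereum's RANDAO was analyzed in [2]. These works maximize profit without a detectability constraint.

Undetectable deviations were raised by Yaish, Stern and Zohar [12] and by Bahrani and Weinberg [3]. The latter disguise selfish mining as network latency, given at least 38.2% of the hash rate. Our first construction follows their principle of imitating a benign fault, which for us is offline stake.

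The closest work is [4]. We take from it the onlooker who sees the winning scores and does not know the online stake. The case $\beta=0$ of Theorem 3.3(2) is essentially its result, and we include a short proof for our definitions. Our constructions show that its conclusion fails at every positive connectivity.

The bound in Theorem 4.3(3) adapts the supermartingale argument for log-optimal betting of Kelly [9] and Algoet and Cover [1]. We also use Loynes' construction for reflected random walks [11].

## 2 Preliminaries

### 2.1 Cryptographic Self-Selection

We use the model of [8], in which an account with stake $z$ draws an $\mathrm{Exp}(z)$ score from each seed. The adversary loses nothing by splitting its stake, and we work in the limit of infinitely fine splitting. The scores of stake $z$ then form a Poisson process of rate $z$ on $(0,\infty)$. We write $P_z$ for its law and $P_z[\cdot]$ for expectation. We identify a credential with its score, and $X_{(i)}$ denotes the $i$-th lowest point of a set $X$.

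The adversary has stake $\alpha\in(0,1)$ and connectivity $\beta\in[0,1]$. Put
$$b=\beta(1-\alpha),\qquad c=(1-\beta)(1-\alpha),\qquad \lambda=\alpha+b=1-c .$$
Every seed $q$ carries three independent sets of credentials: the adversary's $A(q)\sim P_\alpha$, the visible honest ones $B(q)\sim P_b$, and the hidden honest ones $C(q)\sim P_c$. Every credential is itself a seed, with its own independent sets. The adversary can evaluate $A(\cdot)$ at any seed it knows, recursively. It cannot evaluate $B(\cdot)$ or $C(\cdot)$.

In round $r$ the seed is $q_r$, and we write $A_r=A(q_r)$, and similarly $B_r,C_r$. The adversary sees $A_r$ and $B_r$, but not $C_r$, and broadcasts a subset $A'_r\subseteq A_r$. It may use private coins. Set
$$X_r=A_r\cup B_r,\qquad X'_r=A'_r\cup B_r,\qquad \Pi_r=X'_r\cup C_r,\qquad W_r=\min\Pi_r .$$
The credential $W_r$ wins the round and becomes $q_{r+1}$.

The adversary's *revenue* is the lower limit of the fraction of rounds it wins. Honest play, $A'_r=A_r$, has revenue $\alpha$. A strategy is *profitable* if its revenue almost surely exceeds $\alpha$.

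### 2.2 Onlookers and Undetectability

The *chain onlooker* observes $O_r=W_r$, as in [4]. The stronger *network onlooker* observes $O_r=\Pi_r$. Neither learns who owns a credential.[^1] In an honest execution with online stake $\gamma$, the $\Pi_r$ are independent with law $P_\gamma$.

A strategy *mimics stake $\gamma$ from round $r_0$* if, for every $r\ge r_0$, the law of $O_r$ given $O_1,\dots,O_{r-1}$ is the honest law with online stake $\gamma$. A strategy that mimics some stake from round 1 defeats every test by an onlooker who does not know the online stake.

[^1]: Against the chain onlooker, it does not matter how the honest stake is split. Only $\min B_r$ and $\min C_r$ can win, and an adversary that sees only $\min B_r$ can sample the rest of $B_r$ itself.

### 2.3 Two Standard Facts

The *Mecke formula* [10, Theorem 4.1] states that for a Poisson process $\Pi$ with intensity measure $\mu$ and any $\Phi\ge0$,
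$$\mathbb E\sum_{x\in\Pi}\Phi(x,\Pi\setminus\{x\})=\int\mathbb E\,\Phi(x,\Pi)\,\mu(dx).$$

If $H\sim\mathrm{Exp}(z)$ is independent of $V$, then $\Pr(H<V)=z\,\mathbb E\min(H,V)$. Let $\mathcal G_r$ be generated by $(A_i,B_i,C_i,A_i')_{i\le r}$, and let $W_r^\circ=\min(A_r\cup B_r\cup C_r)$. Under any strategy, the summands below are therefore martingale differences for $(\mathcal G_r)$, with bounded variance. Almost surely,
$$\frac1n\sum_{r\le n}\big(\mathbf 1\{C_r\text{ wins}\}-cW_r\big)\to0,\qquad \frac1n\sum_{r\le n}\big(\mathbf 1\{\min B_r=W_r^\circ\}-bW_r^\circ\big)\to0. \tag{1}$$

## 3 Ladder Withholding Strategy

### 3.1 Ladders and Strategy

In Sections 3.1 and 3.2 the adversary uses only stake $a\in(0,\alpha]$. Its sets $A(\cdot)$ have law $P_a$, and $\gamma=a+b+c$.

A ladder describes a surplus of credentials, together with a way to remove it one credential at a time.

**Definition 3.1.** A *ladder* is a measure $\ell$ of total mass $m\le1$ on finite sequences $A^0\supset A^1\supset\dots\supset A^k$, in which each step deletes one point, such that for some $K\ge1$,
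$$\int\sum_{j=0}^k\mathbf 1\{A^j\in\cdot\}\,d\ell\le K\,P_a. \tag{2}$$
Let $f^+$ and $f^-$ be the densities of $A^0$ and $A^k$ with respect to $P_a$. The *tilt* is $\psi=f^+-f^-$. The ladder is *one-sided* if $f^-\le1$.

Note that $|\psi|\le K$ and $P_a[\psi]=0$.

Adjoin independent sets $B\sim P_b$ and $C\sim P_c$. Put $X^j=A^j\cup B$, and write $\langle\cdot\rangle$ for the integral against $\ell\otimes P_b\otimes P_c$. Step $j\ge1$ goes from $X^{j-1}$ to $X^j$ by deleting a point $x^j$. It is *leading* if $x^j=\min X^{j-1}$.

The index $j$ is *productive* if steps $j$ and $j+1$ both exist and are leading. In a one-sided ladder, we require only that step $j$ is leading. The *yield* $F$ is defined by
$$P_\gamma[F\Phi]=\Big\langle\sum_{j\text{ productive}}\mathbf 1\{\min X^j<\min C\}\,\Phi(X^j\cup C)\Big\rangle\quad\text{for all }\Phi\ge0 . \tag{3}$$
By (2), $0\le F\le K$. Let $\bar F(O)$ be the conditional expectation of $F$ under $P_\gamma$, given the onlooker's observation $O$.

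We now turn a ladder into a rule for one round. Split $\psi=\psi^++\psi^-$ as follows. For a one-sided ladder, $\psi^+=\psi$ and $\psi^-=0$. Otherwise, $\psi^+=f^+-m$ and $\psi^-=m-f^-$. Both parts have mean zero, and both $1+\psi^+$ and $1-\psi^-$ take values in $[0,1+K]$.

Give step $j$ the type $(i,i')\in\{0,1\}^2$, where $i$ indicates that $j-1$ is productive and $i'$ indicates that $j$ is. By (2), there are functions $\kappa_{ii'}\ge0$ with $\sum_{i,i'}\sum_{x\in X}\kappa_{ii'}(X,x)\le K$ and
$$\Big\langle\sum_{j\text{ of type }(i,i')}\Phi(X^{j-1},x^j)\Big\rangle=\int\sum_{x\in X}\kappa_{ii'}(X,x)\,\Phi(X,x)\,P_{a+b}(dX).$$
Set $p=a/(a+b)$ and $\theta_0=a^2/(4K(1+K)^2)$.

**The rule $\mathcal R(\theta,s)$**, for $\theta\in[0,\theta_0]$ and $s\in[0,1]$. The adversary sees its actual sets $A$ and $B$, and forms $X=A\cup B$. It withholds at most one credential. For $x\in X$ and $y=\min(X\setminus\{x\})$, it withholds $x$ with probability
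$$\frac{\theta\,\mathbf 1\{x,y\in A\}}{p^2\,(1+\theta\psi(A))}\sum_{i,i'}\kappa_{ii'}(X,x)\,\big(1-is\,\psi^-(A(x))\big)\big(1+i's\,\psi^+(A(y))\big). \tag{4}$$

These probabilities are nonnegative, and they sum to at most $2\theta K(1+K)^2/p^2\le1/2$. The rule looks one round ahead, and it does not look ahead at all when $s=0$.

### 3.2 Analysis of One Round

**Proposition 3.2.** *Suppose that $A$ has law $(1+\theta\psi)P_a$, while $B$, $C$ and the sets $A(x)$ of all credentials $x$ are independent with their usual laws. Under $\mathcal R(\theta,s)$:*

1. *The broadcast set $\Pi$ has law $P_\gamma$. Given the observation $O$, the adversary's set at the next seed has law $(1+s\theta\bar F(O)\psi)P_a$.*
2. *$B$ wins if and only if $\min B<\min(A\cup C)$.*
3. *The adversary wins with probability $a/\gamma+\theta g$, where $g=\beta\,P_a[\psi(A)\,e^{-(1-\alpha)\min A}]$.*

*Proof.* Let $X'$ be $X$ without the withheld credential, and let $Z=A(\min X')$. Fix bounded test functions $\Phi$ and $\chi$. If the adversary never withheld, $\mathbb E[\Phi(X')\chi(Z)]$ would equal
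$$P_a[\chi]\,\Big(P_{a+b}[\Phi]+\theta\,\big\langle\Phi(X^0)-\Phi(X^k)\big\rangle\Big). \tag{5}$$

We compute the change caused by (4). The factor $1+\theta\psi(A)$ cancels against the law of $A$. Under $P_a\otimes P_b$, given $X$, the two points $x\ne y$ both lie in $A$ with probability $p^2$, so $p^2$ cancels too.

The last two factors of (4) are independent with mean one. They differ from one only in a leading step, where $x=\min X^{j-1}$ and $y=\min X^j$. A step $j$ of type $(i,i')$ therefore contributes
$$\theta\,\Phi(X^j)\big(P_a[\chi]+i's\,P_a[\psi^+\chi]\big)-\theta\,\Phi(X^{j-1})\big(P_a[\chi]-is\,P_a[\psi^-\chi]\big).$$

Sum over $j$ and integrate. The terms with $P_a[\chi]$ telescope and cancel the last term of (5). Each productive index collects $\psi^++\psi^-=\psi$. Hence
$$\mathbb E[\Phi(X')\chi(Z)]=P_{a+b}[\Phi]\,P_a[\chi]+s\theta\,P_a[\psi\chi]\,\Big\langle\sum_{j\text{ productive}}\Phi(X^j)\Big\rangle .$$

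Now add $C$. If $\min C<\min X'$, the adversary's next set has law $P_a$ and is independent of the round. Otherwise that set is $Z$. By (3), the joint density of $\Pi$ and the next set with respect to $P_\gamma\otimes P_a$ is $1+s\theta F\psi$. This proves (1).

When a credential is withheld, both $\min X$ and $\min X'$ belong to $A$. So $B$ would win neither with nor without the withholding, which proves (2).

Since $X'\sim P_{a+b}$, the set $C$ wins with probability $c/\gamma$. By (2), $B$ wins with probability $\beta\,\mathbb E[1-e^{-(1-\alpha)\min A}]=b/\gamma-\theta g$. This proves (3). ∎

The proposition can be applied in consecutive rounds, conditionally on the past observations. This is because a round never inspects the next round's $B$ or $C$, or the sets $A(x)$ of the next round's credentials.

### 3.3 The Dichotomy Theorem

**Theorem 3.3.** *Let $0<\alpha<1$. The following hold for either onlooker.*

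1. *If $\beta>0$, then for every sufficiently small $\varepsilon>0$ there is a profitable strategy that mimics stake $1-\varepsilon$ from round 1.*
2. *A strategy that mimics some stake from some round has revenue at most $\lambda$ almost surely. In particular, no such strategy is profitable when $\beta=0$.*

*Proof of Theorem 3.3 (1).* Let $\varepsilon\le\alpha/2$, and put $a=\alpha-\varepsilon$ and $\eta=\varepsilon/\alpha$. Then $\gamma=1-\varepsilon$. The adversary marks each of its credentials as idle, independently with probability $\eta$. The remaining *active* credentials form sets $\tilde A(q)\sim P_a$.

**The uniform ladder $U_k$.** Restrict $P_a$ to the event that there is no point in $[0,1]$, which has mass $e^{-a}$. Add $k$ independent uniform points $s_1<\dots<s_k$ of $[0,1]$, and delete them in increasing order.

This ladder is one-sided. The set $A^j$ has exactly $k-j$ points in $[0,1]$, with joint density at most $k!$. So (2) holds with $K=k!/a^k\le k!(2/\alpha)^k$.

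If $B\cup C$ has no point in $[0,1]$, the indices $1,\dots,k-1$ are productive and satisfy $\min X^j<\min C$. Thus $P_\gamma[F]\ge(k-1)/e$. Also $\min A^0=s_1$ has mean at most $1/2$, while $\min A^k>1$. By Jensen's inequality,
$$g\ge g_0:=\beta e^{-1}\big(e^{-(1-\alpha)/2}-e^{-(1-\alpha)}\big)>0 .$$
Fix $k\ge1+66/(\alpha g_0)$. Then take $\varepsilon$ small enough that $\eta(1+K)\le1$ and $\varepsilon K\le\theta_0$.

The strategy runs in epochs of three rounds. We describe the first epoch.

**Round 1.** Ignore the marks on $A_1$, and withhold each point of $A_1$ independently with probability $\eta$. There is one exception. If the two lowest points $x_1<x_2$ of $X_1$ lie in $A_1\cap[0,1]$, withhold $x_1$ with probability $\eta\,(1+\psi(\tilde A(x_2)))$. This is a valid probability because $-1\le\psi\le K$.

Averaged over $\tilde A(x_2)$, this is plain independent thinning. So $\Pi_1\sim P_\gamma$, and the withheld points form an independent Poisson process of rate $\varepsilon$.

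Let $E$ be the event that the exception applies and $x_2$ wins. Given $(A_1,B_1,C_1,A_1')$, the next active set has law $(1+\psi)P_a$ on $E$ and law $P_a$ otherwise. Given $O_1$, its law is therefore $(1+\theta_2\psi)P_a$, where $\theta_2=\Pr(E\mid O_1)$.

Since $E$ requires a withheld point in $[0,1]$, we have $\theta_2\le\varepsilon$. Conversely, $E$ occurs if the two lowest points of $A_1\cup B_1\cup C_1$ lie in $A_1\cap[0,1]$ and only the first of them is withheld. Hence
$$\mathbb E\theta_2\ge(1-2/e)\,\varepsilon a\ge\varepsilon\alpha/8 .$$

**Rounds 2 and 3.** Withhold all idle credentials. To the active ones, apply $\mathcal R(\theta_2,1)$ in round 2 and $\mathcal R(\theta_3,0)$ in round 3, where $\theta_3=\theta_2\bar F(O_2)\le\theta_0$.

By Proposition 3.2, the observations $O_1,O_2,O_3$ are independent with the honest law for stake $\gamma$. Round 3 does not look ahead, so the epochs are independent and identically distributed. The strategy thus mimics stake $1-\varepsilon$ from round 1.

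Finally, $\mathbb E\theta_3=\mathbb E\theta_2\cdot P_\gamma[F]$ and $a/\gamma\ge\alpha-\varepsilon$. The expected number of wins in an epoch is at least
$$\frac{3a}{\gamma}+g_0\,\mathbb E\theta_3\ \ge\ 3\alpha-3\varepsilon+\varepsilon\,\frac{\alpha g_0(k-1)}{8e}\ >\ 3\alpha .$$
The strong law of large numbers completes the proof. ∎

*Proof of Theorem 3.3 (2).* The claim is trivial if $c=0$, so let $c>0$. From some round on, the $W_r$ are independent $\mathrm{Exp}(\gamma)$ variables. By Section 2.3, $C$ wins each such round with probability $c/\gamma$, and it wins a fraction $c/\gamma$ of all rounds almost surely.

If $C_r$ wins, then $W_{r+1}^\circ$ is an independent $\mathrm{Exp}(1)$ variable, and $W_{r+1}\ge W^\circ_{r+1}$. Hence $e^{-\gamma t}\ge(c/\gamma)e^{-t}$ for all $t$, which forces $\gamma\le1$. The revenue is at most $1-c/\gamma\le\lambda$. ∎

## 4 Known Stake and Thresholds

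Now the onlooker knows that the online stake is $1$, so we take $a=\alpha$ and $\gamma=1$.

Mimicking stake 1 from round 1 is possible only by electing the honest winners. Indeed, $W_1\ge W_1^\circ$ and the two have the same law, so they are equal, and the argument repeats in the next round. We therefore allow an arbitrarily small perturbation of the first round.

Call $(\alpha,\beta)$ *exploitable* against an onlooker if there is $g_*>0$ such that, for every $\delta>0$, some strategy has the following three properties:

- It mimics stake 1 from round 2.
- Its entire infinite sequence of observations is within total variation distance $\delta$ of the honest one.
- Its revenue is at least $\alpha+g_*$ almost surely.

### 4.1 The Growth Criterion

**Proposition 4.1.** *If $\beta>0$ and some ladder satisfies $P_1[\log\bar F]>0$, then $(\alpha,\beta)$ is exploitable.*

*Proof.* **The strategy.** Let $\delta\le1/2$. In round 1, if the two lowest points $x_1<x_2$ of $X_1$ lie in $A_1$, withhold $x_1$ with probability $\delta(1+\theta_0\psi(A(x_2)))$. Let $E$ be the event that $x_1$ is withheld and $x_2$ wins. As before, given $O_1$, the set $A_2$ has law $(1+\theta_2\psi)P_\alpha$, now with $\theta_2=\theta_0\Pr(E\mid O_1)$.

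By the Mecke formula, the law of $\Pi_1$ is absolutely continuous with respect to $P_1$, and
$$\Pr(E,\ \Pi_1\in d\pi)=\delta\alpha^2\,(\min\pi)\,P_1(d\pi).$$
So $\theta_2>0$ almost surely.

Put $\bar\theta=\theta_0/K$. In round $r\ge2$, apply $\mathcal R(\theta_r,\min\{1,\bar\theta/\theta_r\})$ and set
$$\theta_{r+1}=\min\{\theta_r,\bar\theta\}\,\bar F(O_r)\le\theta_0 .$$
By Proposition 3.2 and induction, the strategy mimics stake 1 from round 2. Only the law of $O_1$ is perturbed, and by at most $\delta$.

**The bias persists.** Let $Y_r=\log^+(\bar\theta/\theta_r)$ and $\xi_r=\log\bar F(O_r)$. Then $Y_{r+1}=(Y_r-\xi_r)^+$, and the $\xi_r$ for $r\ge 2$ are i.i.d. with positive mean. Extend them to a two-sided i.i.d. sequence, and put
$$Y_r^*=\sup_{n\ge0}\Big(-\sum_{i=r-n}^{r-1}\xi_i\Big).$$
This sequence is finite, stationary and ergodic. Unrolling the recursion gives $Y_r\le\max\{Y_r^*,\,Y_2-\xi_2-\dots-\xi_{r-1}\}$, so eventually $Y_r\le Y_r^*$. Hence there is $\theta_*>0$, independent of $\delta$, such that the rounds with $\theta_r\ge\theta_*$ have lower density at least $3/4$.

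Call round $r$ *good* if $\theta_r\ge\theta_*$ and nothing was withheld in round $r-1$. The rule withholds with probability at most $1/2$, whatever it sees. So good rounds have lower density at least $1/4$. For the same reason, Bayes' rule shows that in a good round the law of $A_r$ given $\mathcal G_{r-1}$ is at least $\frac12P_\alpha$.

**The profit.** Let $D_r=W_r-W_r^\circ\ge0$. By (1) and Proposition 3.2(2), the fraction of the first $n$ rounds won by the adversary is
$$1-\frac1n\sum_{r\le n}(bW_r^\circ+cW_r)+o(1)=\alpha+\frac bn\sum_{r\le n}D_r+o(1).$$
Define
$$d=\Big\langle\sum_{j\ge1}\min\big\{1,\ \min(X^j\cup C)-\min(X^{j-1}\cup C)\big\}\Big\rangle .$$
This is positive because $F$ is not identically zero. By (4) and $1+\theta_r\psi\le2$, in a good round we have $\mathbb E[\min(D_r,1)\mid\mathcal G_{r-1}]\ge\theta_*d/4$. The strong law for martingales gives revenue at least $\alpha+b\theta_*d/16$. ∎

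### 4.2 The Growth Exponent

For $z\in(0,1]$, let $\sigma_z(t)$ be the positive solution of
$$\frac{\sigma(\sigma+z)}{1+\sigma}=\frac1{e^t-1}. \tag{6}$$
The left side lies between $z\sigma$ and $\sigma$, so
$$\frac1{e^t-1}\le\sigma_z(t)\le\frac1{z(e^t-1)}. \tag{7}$$

For a function $\sigma\ge0$ and a set $\pi$ with $w=\min\pi$, put
$$L_\sigma(\pi)=\exp\Big(-\int_w^\infty\sigma\Big)\prod_{x\in\pi,\ x>w}(1+\sigma(x)).$$
On $(w,\infty)$, this is the density of a Poisson process of intensity $1+\sigma$ with respect to one of rate 1. Define
$$F_z(\pi)=(z+\sigma_z(w))\,e^{zw}\,L_{\sigma_z}(\pi),\qquad \Lambda(z)=P_1[\log F_z].$$

**Proposition 4.2.** *Let $\vartheta=\arccos\frac{1+z}2$, and let $\mathrm{Li}_2(x)=\sum_{n\ge1}x^n/n^2$. Then*
$$\Lambda(z)=\frac{\pi^2}6-1+z-z\log z+\mathrm{Li}_2(1-z)-\frac{\vartheta^2}2-2\vartheta\sin\vartheta .$$
*The function $\Lambda(z)-z$ is strictly increasing, and it is positive for $z\ge0.066$. The function $\Lambda$ has a unique zero $\alpha^*$, which lies in $(0.033,0.034)$.*

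The computation is given in Appendix A. Numerically, $\alpha^*\approx0.0336$.

### 4.3 Threshold Characterization

**Theorem 4.3.** *Let $0<\alpha<1$ and $\lambda=\alpha+\beta(1-\alpha)$.*

1. *If $\beta>0$, then $(\alpha,\beta)$ is exploitable against the chain onlooker.*
2. *If $\beta>0$, and either $\alpha>\alpha^*$ or $\lambda\ge0.066$, then $(\alpha,\beta)$ is exploitable against the network onlooker.*
3. *If $\lambda<\alpha^*$, then every strategy that mimics stake 1 from some round against the network onlooker has revenue exactly $\alpha$ almost surely.*

Two corollaries follow at once.

**Corollary 4.4.** *Against the network onlooker, every positive connectivity is exploitable when $\alpha>\alpha^*$. When $\alpha<\alpha^*$, no connectivity below $(\alpha^*-\alpha)/(1-\alpha)$ is exploitable.*

**Corollary 4.5.** *If $\beta\ge0.066$, every stake is exploitable against both onlookers.*

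The constructions need an auxiliary ladder whose yield never vanishes.

**Claim 4.6.** *There is a one-sided ladder $V$ whose yield is at least $F_V(\pi):=\alpha^3\pi_{(1)}e^{-\pi_{(2)}}$. This bound counts only indices $j$ for which steps $j$ and $j+1$ are both leading.*

*Proof.* Give $A^0$ the density $e^{-A_{(3)}}$ with respect to $P_\alpha$, and delete its two lowest points in order. By the Mecke formula, $A^1$ and $A^2$ have densities
$$\alpha A_{(1)}e^{-A_{(2)}}\quad\text{and}\quad\tfrac12(\alpha A_{(1)})^2e^{-A_{(1)}} .$$
All three densities are at most 1, so $V$ is a one-sided ladder. Both steps are leading if $\min A^1<\min B$. Under $P_\alpha\otimes P_b\otimes P_c$, given the union $\pi$, its two lowest points belong to the first set with probability $\alpha^2$. The bound follows. ∎

Both $\log F_V$ and $\log\bar F_V$ are integrable under $P_1$. Note also that a convex combination of ladders is a ladder, and that it is one-sided if its components are.

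*Proof of Theorem 4.3 (1).* Use the one-sided ladder $\frac12U_k+\frac12V$. The densities of $s_2,\dots,s_k$ in $U_k$ sum to $k(1-(1-w)^{k-1})$. Considering again the event that $B\cup C$ misses $[0,1]$, we get
$$\bar F(w)\ge\tfrac12\bar F_V(w)+\frac{k}{2e}\big(1-(1-w)^{k-1}\big)\mathbf 1\{w<1\}.$$
By monotone convergence, $P_1[\log\bar F]\to\infty$ as $k\to\infty$. Proposition 4.1 applies. ∎

*Proof of Theorem 4.3 (2).* Here $\bar F=F$. Let $z=\alpha$ in Case 1 and $z=\lambda$ in Case 2 below. For $n\ge1$, put $\sigma=\min(\sigma_z,n)\mathbf 1_{(0,n]}$.

In each case we choose independent Poisson processes $Y$ and $S$ whose union $A^0$ has intensity $\alpha+\sigma$. We delete the points of $S$ in increasing order, and we restrict to the event $|A^0\cap(0,n]|\le N$.

The sets $A^j$ agree with $A^0$ beyond $n$. On $(0,n]$ they are distinct subsets of $A^0$ with at most $N$ points. By the Mecke formula, (2) holds with $K=e^{\alpha n}(1+n/\alpha)^N$.

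**Case 1: $\alpha>\alpha^*$.** Let $Y$ have rate $\alpha$ on $(n,\infty)$, and let $S$ have intensity $\alpha+\sigma$ on $(0,n]$.

Suppose that a point $w\in S$ has a point of $S$ below it and no point of $B\cup C$ below it. Then $w$ is the minimum of exactly one $X^j$, and steps $j$ and $j+1$ are both leading. The points of $X^j\cup C$ above $w$ have intensity $1+\sigma$.

Apply the Mecke formula, and divide by the density $e^{-w}$ of the minimum under $P_1$. As $N\to\infty$, the contribution of these indices to the yield increases to
$$\mathbf 1\{w\le n\}\,(\alpha+\sigma(w))\,\Big(1-e^{-\int_0^w(\alpha+\sigma)}\Big)\,e^{\alpha w}\,L_\sigma(\pi).$$
By (7), $\int_0^w\sigma_z=\infty$. So as $n\to\infty$ this converges almost surely to $F_\infty:=F_\alpha$. We have $P_1[\log F_\infty]=\Lambda(\alpha)>0$.

**Case 2: $\lambda\ge0.066$.** Let $Y\sim P_\alpha$, and let $S$ have intensity $\sigma$. The last set of the ladder is $Y$, so the ladder is one-sided.

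Suppose that a point $w\in S\cup Y\cup B$ has a point of $S$ below it and no point of $Y\cup B\cup C$ below it. Then $w$ is the minimum of $X^j$ for exactly one leading step $j$. As $N\to\infty$, the contribution of these indices increases to
$$(\lambda+\sigma(w))\,\Big(1-e^{-\int_0^w\sigma}\Big)\,L_\sigma(\pi).$$
As $n\to\infty$ this converges almost surely to $F_\infty:=e^{-\lambda w}F_\lambda$. We have $P_1[\log F_\infty]=\Lambda(\lambda)-\lambda>0$.

In either case, a diagonal subsequence gives ladders $\ell_i$ whose contributions $F^{(i)}$ converge almost surely to $F_\infty$. The ladder $(1-\eta)\ell_i+\eta V$ has yield at least $(1-\eta)F^{(i)}+\eta F_V$. Since $\log F_V$ is integrable, Fatou's lemma gives
$$\liminf_i P_1\big[\log\big((1-\eta)F^{(i)}+\eta F_V\big)\big]\ge\log(1-\eta)+P_1[\log F_\infty].$$
The right side is positive for small $\eta>0$, and Proposition 4.1 applies. ∎

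*Proof of Theorem 4.3 (3).* We show that no strategy, however far it looks ahead, can sustain a bias when $\Lambda(\lambda)<0$.

Write $\sigma=\sigma_\lambda$, and fix $\rho\in(e^{\Lambda(\lambda)},1)$. Let $\mathcal H_r$ be generated by $\Pi_1,\dots,\Pi_r$. Suppose that the strategy mimics stake 1 from round $r_0$, and let $r\ge r_0$ throughout.

The set $C_r$ is independent of $(\mathcal H_{r-1},X_r')$. Dividing Laplace functionals shows that $X_r'$ has law $P_\lambda$ given $\mathcal H_{r-1}$.

Let $T(q)$ be the tree of all descendants of $q$ through credentials in $A\cup B$, together with their scores. Let $\mathbf P$ be its law at a fixed seed. For a function $\varphi$ from trees to $[0,1]$, define the *bias*
$$\Delta_r(\varphi)=\mathbb E[\varphi(T(q_r))\mid\mathcal H_{r-1}]-\mathbf P[\varphi].$$

**Step 1: an identity.** For a set $X$ with $w=\min X$, put $R(X)=\prod_{x\in X}(1+\sigma(x))^{-1}$ and
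$$h(X)=\mathbb E_C\Big[\frac{\mathbf 1\{\min C>w\}}{F_\lambda(X\cup C)}\Big],\qquad C\sim P_c .$$
By (6), $\sigma-c\sigma/(1+\sigma)=1/(e^t-1)$. The Laplace functional of $C$ then gives
$$h(X)=\frac{e^{-w}\,R(X\setminus\{w\})}{\lambda+\sigma(w)}\exp\Big(\int_w^\infty\frac{dt}{e^t-1}\Big)=\frac{\sigma(w)}{1+\sigma(w)}\,R(X\setminus\{w\}). \tag{8}$$
Thus $h(X)=R(X\setminus\{w\})-R(X)\in(0,1)$. In particular, $P_1[1/F_\lambda]=P_\lambda[h]/\lambda$ is finite.

If $C_r$ wins, the next tree has law $\mathbf P$ and is independent of the past. Writing $w'=\min X_r'$ and integrating over $C_r$, we obtain
$$\mathbb E\Big[\frac{\Delta_{r+1}(\varphi)}{F_\lambda(\Pi_r)}\ \Big|\ \mathcal H_{r-1}\Big]=\mathbb E\Big[\big(\varphi(T(w'))-\mathbf P[\varphi]\big)\,h(X'_r)\ \Big|\ \mathcal H_{r-1}\Big]. \tag{9}$$

**Step 2: a potential that withholding cannot increase.** For $y\in[0,1]$, let
$$G(X,y)=1-R(X\setminus\{w\})+y\,h(X)\in[0,1].$$
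For a tree $T$ with first level $X$, and with subtree $T_w$ at $w=\min X$, define $(\mathcal L\varphi)(T)=G(X,\rho\,\varphi(T_w))$.

Let $J_r$ be the indicator that $\min X_r'\neq\min X_r$. We claim that
$$G\big(X_r',\rho\,\varphi(T(w'))\big)+(1-\rho)\,h(X_r')\,J_r\le(\mathcal L\varphi)(T(q_r)). \tag{10}$$

Suppose first that $J_r=0$. By (8),
$$G(X,y)=1-R(X\setminus\{w\})\Big(1-\frac{y\,\sigma(w)}{1+\sigma(w)}\Big).$$
Deleting points other than $w$ increases $R$, so it can only decrease $G$.

Suppose next that $J_r=1$. Then $X_r'\subseteq X_r\setminus\{\min X_r\}$, and the left side of (10) is at most $G(X_r',1)=1-R(X_r')\le G(X_r,0)$. This proves the claim.

The function $G$ is affine in $y$, and $X_r'$ has conditional law $P_\lambda$. Hence $\mathbb E[G(X_r',\rho\mathbf P[\varphi])\mid\mathcal H_{r-1}]=\mathbf P[\mathcal L\varphi]$. Subtract this from the conditional expectation of (10), and use (9):
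$$\rho\,\mathbb E\Big[\frac{\Delta_{r+1}(\varphi)}{F_\lambda(\Pi_r)}\ \Big|\ \mathcal H_{r-1}\Big]+(1-\rho)\,\mathbb E\big[h(X_r')J_r\mid\mathcal H_{r-1}\big]\le\Delta_r(\mathcal L\varphi). \tag{11}$$

**Step 3: the bias dies out.** The map $\mathcal L$ preserves functions with values in $[0,1]$, and it is a $\rho$-contraction in the supremum norm. So $\mathcal L^n0$ converges uniformly to a fixed point $\varphi^*$.

By (11) and induction on $n$, we have $\Delta_r(\mathcal L^n0)\ge0$ for all $r\ge r_0$. Therefore $\Delta_r(\varphi^*)\ge0$. Applying (11) to $\varphi^*$ shows that
$$\Delta_r(\varphi^*)\prod_{i=r_0}^{r-1}\frac{\rho}{F_\lambda(\Pi_i)}$$
is a nonnegative supermartingale. It is thus almost surely bounded. The variables $\log(F_\lambda(\Pi_i)/\rho)$ are i.i.d. with mean $\Lambda(\lambda)-\log\rho<0$. It follows that $\Delta_r(\varphi^*)$ almost surely decays exponentially in $r$.

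**Step 4: manipulation stops.** By (7) and (8),
$$\log h(X)=\log\sigma(w)-\sum_{x\in X}\log(1+\sigma(x))$$
has a finite second moment under $P_\lambda$. Markov's inequality and (11) give
$$p_r:=\mathbb E[J_r\mid\mathcal H_{r-1}]\le P_\lambda\big(h<e^{-r^{2/3}}\big)+\frac{e^{r^{2/3}}\Delta_r(\varphi^*)}{1-\rho}.$$
The first term is $O(r^{-4/3})$, so $\sum_r p_r<\infty$ almost surely. For every $M$,
$$\mathbb E\sum_r J_r\,\mathbf 1\Big\{\sum_{i=r_0}^rp_i\le M\Big\}\le M .$$
Hence $J_r=1$ for only finitely many $r$, almost surely.

The execution therefore eventually follows the honest path from some seed. There are countably many seeds, indexed by the owners and ranks along their ancestry. Almost surely, the honest path from each of them gives the adversary a fraction $\alpha$ of the rounds. This proves the theorem. ∎

## 5 Discussion

The detectability of cryptographic self-selection depends on the attacker seeing no honest credential in advance. Once it sees any positive fraction of them, no test on the winning scores can expose every profitable manipulation. Publishing the losing scores and certifying the online stake restores detection for small, weakly connected stakers, but not for stakes above $\alpha^*$.

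Several questions remain. For the network onlooker with known stake, we have not decided the region where $\beta>0$ and $\alpha\le\alpha^*\le\lambda<0.066$. Our gains are strictly positive but very small. We have not optimized them, and Theorem 3.3(2) bounds them only by $\beta(1-\alpha)$. Finally, our onlookers see scores and not account names, and our adversary splits its stake infinitely finely. An onlooker who tracks a fixed finite set of accounts can count their wins, so it would be useful to know how quickly an attacker must move stake between accounts to evade that test.

## Appendix A: Detailed Computation of the Exponent

This appendix proves Proposition 4.2. All the integrals converge by (7).

Under $P_1$, the minimum $w$ is $\mathrm{Exp}(1)$, and the other points have rate 1 on $(w,\infty)$. By Fubini's theorem,
$$\Lambda(z)=z+\int_0^\infty\Big[e^{-t}\log(z+\sigma_z)-(1-e^{-t})\big(\sigma_z-\log(1+\sigma_z)\big)\Big]dt. \tag{12}$$

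**The derivative.** Equation (6) says exactly that the partial derivative of the integrand with respect to $\sigma$ vanishes at $\sigma_z(t)$. Therefore
$$\Lambda'(z)=1+\mathbb E\Big[\frac1{z+\sigma_z(w)}\Big]>1,$$
which proves the monotonicity claims.

Let $Q(x)=1+(1+z)x+x^2=1+2x\cos\vartheta+x^2$. Since $e^{-w}$ is uniform, (6) gives $\Pr(\sigma_z(w)\le x)=x(x+z)/Q(x)$. For $z<1$, it follows that
$$\Lambda'(z)-1=\int_0^\infty\frac{x\,dx}{(x+z)Q(x)}=\frac1{1-z}\int_0^\infty\Big(\frac{zx+1}{Q(x)}-\frac z{x+z}\Big)dx .$$
Write $zx+1=\frac z2Q'(x)+\frac12(1-z)(2+z)$, and use $\int_0^\infty dx/Q(x)=\vartheta/\sin\vartheta$. We obtain
$$\Lambda'(z)=1+\frac{z\log z}{1-z}+\Big(1+\frac z2\Big)\frac{\vartheta}{\sin\vartheta}.$$
This is also the derivative of the formula in Proposition 4.2, because
$$\frac{d}{dz}\big(z-z\log z+\mathrm{Li}_2(1-z)\big)=\frac{z\log z}{1-z},\qquad \frac d{dz}\Big(-\frac{\vartheta^2}2-2\vartheta\sin\vartheta\Big)=1+\Big(1+\frac z2\Big)\frac\vartheta{\sin\vartheta}.$$

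**The constant.** At $z=1$ we have $\sigma_1=u/(1-u)$, where $u=e^{-t}$. Then (12) becomes
$$\Lambda(1)=1-\int_0^1\log(1-u)\,du-\int_0^1\Big(1+\frac{1-u}u\log(1-u)\Big)du=\frac{\pi^2}6 .$$
The stated formula has the same value at $z=1$, so the two agree on $(0,1]$.

**The numerical values.** The identity $\mathrm{Li}_2(1-z)=\pi^2/6-\log z\,\log(1-z)-\mathrm{Li}_2(z)$ gives the following values.

| $z$ | $\vartheta$ | $\mathrm{Li}_2(1-z)$ | $\Lambda(z)$ |
|---|---|---|---|
| 0.033 | 1.02804 | 1.49719 | −0.0013 |
| 0.034 | 1.02745 | 1.49367 | 0.0008 |
| 0.066 | 1.00865 | 1.39222 | 0.0670 |

Hence $0.033<\alpha^*<0.034$ and $\Lambda(0.066)>0.066$. ∎
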